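\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CE}{\textsc{Cluster Editing}}
\newcommand{\CD}{\textsc{Cluster Deletion}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\val}{\mathrm{val}}

\title{Cluster Editing and Cluster Deletion on\\ Induced-Minor-Free Graphs and Graphs of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \CE{} problem, also called correlation clustering, asks for the fewest edge insertions and deletions that turn a graph into a disjoint union of cliques. In \CD{} only deletions are allowed. Both problems are APX-hard. The first is NP-complete already on cographs, and the second on permutation graphs.
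Our main result is an efficient polynomial-time approximation scheme for \CE{} on every class of graphs that excludes an induced minor. This covers interval, chordal, permutation and string graphs, and all classes of bounded clique-width or mim-width.
For \CD{} we show that no scheme exists on chordal graphs unless $\mathrm{P}=\mathrm{NP}$, and we give one on permutation graphs and on graphs of bounded clique-width.
We also answer two questions of Konstantinidis and Papadopoulos: \CD{} is NP-complete on distance-hereditary graphs, even when their linear clique-width is bounded, and it is polynomial-time solvable on cographs with pendant vertices.
\end{abstract}

\section{Introduction}
A similarity relation on a set of objects can be recorded as a graph. Ideally this graph is a disjoint union of cliques, one for each group of similar objects. The \CE{} problem asks how many edges must be inserted or deleted to reach such a graph, and the \CD{} problem asks the same when insertions are forbidden \cite{BBC,SST}. We study how well the two problems can be solved when the input comes from a structured, and possibly dense, class of graphs.

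Both problems are APX-hard in general \cite{CGW,SST}. \CD{} is even as hard to approximate as \textsc{Vertex Cover} \cite{CX}. On graph classes, Lafond, L\'opez S\'anchez and Luo \cite{LLL} proved that \CE{} is NP-complete on cographs. \CD{} is NP-complete on chordal graphs \cite{BDV}. Galesi, Huynh, Patey and Ranjbar \cite{GHPR} recently proved that it is NP-complete on permutation graphs.

In the other direction, \CD{} is solvable in polynomial time on cographs \cite{GHN}, on split graphs \cite{BDV}, and, by the work of Konstantinidis and Papadopoulos \cite{KP}, on interval graphs. General graphs admit ratio $2$ for \CD{} \cite{VGW} and ratio $1.485+\varepsilon$ for \CE{} \cite{ClusterLP}; see \cite{CX} for an announced improvement of the latter to $1.3865+\varepsilon$. A polynomial-time approximation scheme (PTAS) for \CE{} is known on planar graphs \cite{BGW} and when the number of clusters is fixed \cite{GG}. As far as we know, no scheme was known for \CE{} on cographs or interval graphs, or for \CD{} on permutation graphs.

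Here we give a deterministic $(1+\varepsilon)$-approximation for \CE{} on every class that excludes an induced minor, with running time $f(\varepsilon)n^{O(1)}$ (Theorem~\ref{thm:editing}). Thus a class closed under induced minors admits such a scheme unless it is the class of all graphs. The algorithm needs no representation or decomposition of its input. These graphs need not have small separators, but they have separators that are small relative to their degrees. We use this to cut the instance into pieces whose size is proportional to the degrees of their vertices, and then treat each piece as a dense instance. Cutting is too expensive near clusters that are almost free of errors, so we first replace those clusters by prizes on single vertices. This first step builds on the preclustering technique of \cite{CLLN,ClusterLP}. The later steps use Baker's shifting \cite{Baker}, recursive separation as in Lipton and Tarjan \cite{LT}, and weak regularity \cite{FK}.

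For \CD{} the boundary lies elsewhere. We show that it has no PTAS on chordal graphs unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:apx}). It does have one when a layout is given on which both the graph and its complement have bounded mim-width (Theorem~\ref{thm:deletion}), and neither of the two bounds can be dropped. This applies to permutation graphs and to all classes of bounded clique-width. The key fact is that a near-optimal solution splits into independent parts, in each of which only constantly many clusters cross any cut of the layout.

Finally, Konstantinidis and Papadopoulos \cite{KP} asked whether exact algorithms for \CD{} extend to graphs with a bounded linear width parameter or to distance-hereditary graphs. They singled out cographs with attached vertices of degree one. We prove NP-completeness on distance-hereditary graphs of linear clique-width at most seven (Theorem~\ref{thm:dh}), using cographs with attached cliques. For attached single vertices we give a polynomial-time algorithm (Theorem~\ref{thm:pendant}).

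\section{Preliminaries}
Graphs are finite, simple and undirected. The input is $G=(V,E)$, with $n$ vertices and $m$ edges. We assume that $G$ has no isolated vertices, since these can be clustered alone. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $d(v)$ for its degree, always taken in $G$. For $S\subseteq V$, let $e(S)$ be the number of edges of $G[S]$, and let $\vol(S)=\sum_{v\in S}d(v)$. Vertices $u,v$ are \emph{true twins} if $N[u]=N[v]$. A class is \emph{hereditary} if it is closed under vertex deletion. An \emph{induced minor} is obtained by vertex deletions and edge contractions.

A \emph{solution} $\cC$ is a partition of $V$ into \emph{clusters}; for \CD{} the clusters must be cliques. The cluster containing $v$ is $\cC(v)$. A cluster with one vertex is \emph{trivial}, and an edge inside a cluster is \emph{internal}. A pair of vertices is \emph{wrong} if it is an edge between two clusters or a non-edge inside a cluster. The number of wrong pairs is $\cost(\cC)$, and $\opt$ is the minimum cost for the problem at hand. The number of wrong pairs containing $v$ is $\err_\cC(v)=|N[v]\triangle\cC(v)|$.

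The \emph{gain} of a set $S$ is $g(S)=2e(S)-\binom{|S|}{2}$, its number of edges minus its number of non-edges. Thus $\cost(\cC)=m-\sum_{C\in\cC}g(C)$. Adding a vertex $v\notin S$ to $S$ changes the gain by
\begin{equation}\label{eq:gain}
g(v,S)=2|N(v)\cap S|-|S|\le\min\{d(v),|S|\}.
\end{equation}

\begin{lemma}[\cite{BDV}]\label{lem:twins}
No optimal solution of \CD{} separates two true twins.
\end{lemma}

\begin{observation}\label{obs:local}
Let $\cC$ be optimal for \CE{} and let $v\in V$. Then $|N[v]\cap\cC(v)|\ge|\cC(v)|/2$, and $\err_\cC(v)\le|N[v]\triangle C|$ for every $C\in\cC$.
\end{observation}
\begin{proof}
Otherwise the cost drops when $v$ is made a trivial cluster, or is moved to $C$, respectively.
\end{proof}

We use three known tools. A \emph{balanced separator} is a vertex set whose removal leaves components with at most two thirds of the vertices each. The \emph{expansion} of a graph is the minimum, over nonempty sets $A$ with at most half of the vertices, of the number of edges leaving $A$ divided by $|A|$.

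\begin{lemma}[Korhonen and Lokshtanov \cite{KL}]\label{lem:KL}
For every graph $H$ there is a constant $c_H$ such that every graph with $m$ edges and no induced minor $H$ has a balanced separator of size at most $c_H\sqrt m$.
\end{lemma}

\begin{lemma}[Cheeger's inequality \cite{Alon,Mohar}]\label{lem:cheeger}
Given a graph with at least two vertices, maximum degree at most $\Delta$ and expansion $h$, one can find in polynomial time a nonempty set $A$ with at most half of the vertices that is left by $O(\sqrt{\Delta h})\,|A|$ edges.
\end{lemma}

\begin{lemma}[Weak regularity \cite{FK,DKMRS}]\label{lem:FK}
Given $\zeta>0$ and a graph with $p$ vertices, one can compute deterministically, in time $f(\zeta)p^{O(1)}$, a vertex partition $Q_1,\dots,Q_t$ with the following properties. The number $t$ is bounded by a function of $\zeta$, and $|e(S)-e(S')|\le\zeta p^2$ whenever $|S\cap Q_i|=|S'\cap Q_i|$ for all $i$.
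\end{lemma}

\section{Approximation scheme for Cluster Editing on induced-minor-free graphs}
We need only the following property of the input class.

\begin{definition}
A hereditary class $\cG$ is \emph{separable} if there are constants $c,\rho>0$ such that every graph in $\cG$ with $p$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$, has a balanced separator of size at most $cp(\Delta/p)^\rho$.
\end{definition}

By Lemma~\ref{lem:KL}, the graphs that exclude a fixed induced minor form a separable class, with $\rho=1/2$. Planar graphs, chordal graphs and string graphs (intersection graphs of curves in the plane) each exclude an induced minor. So does every class of bounded sim-width, and hence of bounded mim-width or clique-width, since sim-width does not increase under induced minors \cite{KKST}. Intersection graphs of balls in $\mathbb{R}^k$ are separable too, with $\rho=1/k$ \cite{MTTV}.

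Throughout this section $G$ belongs to a fixed separable class $\cG$.

\begin{lemma}\label{lem:partition}
For every $\eta>0$ there is a constant $L$ with the following property. Given $B\subseteq V$ and $\Delta\ge1$ such that $G[B]$ has maximum degree at most $\Delta$, one can partition $B$ in polynomial time into parts of size at most $L\Delta$, with at most $\eta\Delta|B|$ edges between different parts.
\end{lemma}
\begin{proof}
Take $L\ge1$ with $cL^{-\rho}\le1/6$. Start with the single part $B$, and consider any part $P$ of size $p>L\Delta$. The graph $G[P]$ has a balanced separator $S$ with $|S|\le cp(\Delta/p)^\rho\le p/6$. Some union of components of $G[P]-S$ has between $p/6$ and $2p/3$ vertices: take one component of size at least $p/6$ if there is one, and otherwise add components until this size is reached. At most $\Delta|S|$ edges of $G[P]$ leave this union. Hence $G[P]$ has expansion at most $6c\Delta(\Delta/p)^\rho$.

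Lemma~\ref{lem:cheeger} finds a nonempty $A\subseteq P$ with $|A|\le p/2$ and at most $c'\Delta(\Delta/p)^{\rho/2}|A|$ edges to $P\setminus A$, where $c'$ depends only on $c$. Split $P$ into $A$ and $P\setminus A$, and charge these edges evenly to the vertices of $A$. Repeat until no large part remains.

Between two successive charges to a vertex, the size of its part at least halves. At each charge this size exceeds $L\Delta$. So the total charge of a vertex is at most $c'\Delta L^{-\rho/2}/(1-2^{-\rho/2})$, which is at most $\eta\Delta$ for large enough $L$.
\end{proof}

\subsection{Replacing clean clusters by prizes}
The number of edges cut by Lemma~\ref{lem:partition} is small compared with $\Delta|B|$, but it may be far larger than $\opt$. We therefore first reduce the problem to a vertex set of volume $O(\opt)$.

Fix $0<\alpha\le1/100$. Compute a solution $\cD$ of cost at most $4\,\opt$ with the algorithm of Charikar, Guruswami and Wirth \cite{CGW}. For $D\in\cD$ let $b(D)=\sum_{v\in D}\err_\cD(v)$, so that $\sum_Db(D)\le8\,\opt$. Call $D$ \emph{clean} if $b(D)\le\alpha|D|^2$. The \emph{core} and the \emph{fringe} of a clean cluster $D$ are
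\[
K_D=\{v\in D:\err_\cD(v)\le|D|/10\},\qquad
F_D=\{v\in V\setminus K_D:|N[v]\cap D|\ge|D|/3\}.
\]
Let $W$ be the set of vertices that lie in no core.

\begin{lemma}\label{lem:core}
Let $\cC$ be an optimal solution. For every clean $D$ there is a cluster $C_D\in\cC$ with $K_D\subseteq C_D\subseteq K_D\cup(F_D\cap W)$. Different clean clusters $D$ give different clusters $C_D$.
\end{lemma}
\begin{proof}
Let $s=|D|$. Suppose we modify $\cC$ by taking out the vertices of $D$ and making $D$ a cluster. Only pairs that meet $D$ are affected, and afterwards at most $b(D)$ of these are wrong. By optimality, at most $b(D)$ pairs meeting $D$ are wrong in $\cC$.

A pair that is together in exactly one of $\cC$ and $\cD$ is wrong in one of them. So at most $2b(D)$ such pairs meet $D$, and
\[
\sum_{v\in D}|\cC(v)\triangle D|\le4b(D)\le4\alpha s^2 .
\]
Hence some $C_D\in\cC$ satisfies $|C_D\triangle D|\le0.04s$. More than half of $C_D$ lies in $D$, so the clusters $C_D$ are distinct.

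Let $u\in K_D$. Then $|N[u]\triangle C_D|\le0.14s$. If $u\notin C_D$, then $\err_\cC(u)\ge|N[u]\cap C_D|\ge0.96s-0.14s>0.14s$, contrary to Observation~\ref{obs:local}. Thus $K_D\subseteq C_D$. As this holds for every clean cluster, $C_D$ meets no other core.

Finally, by Observation~\ref{obs:local}, every $u\in C_D$ satisfies $|N[u]\cap D|\ge|C_D|/2-|C_D\setminus D|\ge0.44s$. So $u\in K_D\cup F_D$.
\end{proof}

\begin{lemma}\label{lem:small}
We have $\vol(W)\le16\,\opt/\alpha$ and $\sum_{D\text{ clean}}\binom{|F_D|}{2}\le676\,\alpha\,\opt$.
\end{lemma}
\begin{proof}
Every $v\in D\in\cD$ satisfies $d(v)\le|D|+\err_\cD(v)$. If $D$ is not clean, then $\vol(D)\le|D|^2+b(D)\le2b(D)/\alpha$. If $D$ is clean, then $\vol(D\setminus K_D)\le11b(D)\le2b(D)/\alpha$. Summing over $D$ gives the first bound.

Let $D$ be clean. Each vertex of $F_D\cap D$ has error greater than $|D|/10$. Each vertex of $F_D\setminus D$ forms at least $|D|/3$ wrong pairs with vertices of $D$. Hence $|F_D|\le13b(D)/|D|$, and so $|F_D|^2\le169\,\alpha\,b(D)$. Summing gives the second bound.
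\end{proof}

By the second bound, the vertices that join a core hardly interact with each other. We can thus let each of them choose a core independently. The \emph{prize} $r(v)$ of $v\in W$ is the maximum of $0$ and of all values $g(v,K_D)$ with $D$ clean and $v\in F_D$.

A \emph{packing} of $Q\subseteq W$ is a family $\cP$ of pairwise disjoint subsets of $Q$. A vertex of $Q$ in none of these subsets is \emph{uncovered}. The \emph{value} of the packing is
\[
\val(\cP)=\sum_{P\in\cP}g(P)+\sum_{v\in Q\text{ uncovered}}r(v).
\]

\begin{lemma}\label{lem:reduce}
Given a packing of $W$ whose value is within $\alpha^2\vol(W)$ of the maximum, one can construct in polynomial time a solution of cost at most $(1+1368\alpha)\opt$.
\end{lemma}
\begin{proof}
Let $g_0=\sum_{D\text{ clean}}g(K_D)$ and $\delta=676\,\alpha\,\opt$. For $S\subseteq F_D$ we have
\begin{equation}\label{eq:linear}
\Bigl|\,g(K_D\cup S)-g(K_D)-\sum_{v\in S}g(v,K_D)\Bigr|=|g(S)|\le\binom{|F_D|}{2}.
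\end{equation}
Let $\cC$ be optimal. By Lemma~\ref{lem:core}, its clusters other than the $C_D$ form a packing $\cP^*$ of $W$, and every uncovered vertex lies in some $C_D\cap F_D$. By \eqref{eq:linear} and Lemma~\ref{lem:small}, we get $m-\opt\le g_0+\val(\cP^*)+\delta$.

Now let $\cP$ be the given packing. Take the cores and the members of $\cP$ as clusters. Add each uncovered vertex with a positive prize to a core that attains this prize, and make the other uncovered vertices trivial clusters. By \eqref{eq:linear} and Lemma~\ref{lem:small} again, the total gain is at least
\[
g_0+\val(\cP)-\delta\ \ge\ g_0+\val(\cP^*)-16\alpha\,\opt-\delta\ \ge\ m-(1+1368\alpha)\opt.\qedhere
\]
\end{proof}

\subsection{Splitting into dense parts}
It remains to find a good packing. To \emph{uncover} a vertex $v$ is to remove it from its set $P$. Since prizes are nonnegative, \eqref{eq:gain} shows that this lowers the value by at most $\min\{d(v),|P|\}$. The next lemma is a standard use of weak regularity, with prizes added.

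\begin{lemma}\label{lem:dense}
Given $\beta>0$ and $Q\subseteq W$, one can find in time $f(\beta)n^{O(1)}$ a packing of $Q$ whose value is within $\beta|Q|^2$ of the maximum.
\end{lemma}
\begin{proof}
Let $p=|Q|$, $k=\lceil1/\beta\rceil$ and $\zeta=\beta/(6k)$. Apply Lemma~\ref{lem:FK} to $G[Q]$ to obtain $Q_1,\dots,Q_t$, and put $u=\max\{1,\lfloor\zeta p/t\rfloor\}$.

Start from an optimal packing and discard its sets of size less than $p/k$. This loses at most $p^2/(2k)\le\beta p^2/2$. It leaves sets $P_1,\dots,P_k$, some possibly empty. Next uncover at most $u-1$ vertices of each $P_a\cap Q_i$, so that its size becomes a multiple of $u$. This loses at most $kt(u-1)p\le k\zeta p^2$.

The algorithm tries every table of multiples of $u$ that can occur as the sizes $|P_a\cap Q_i|$. There are at most $(2t/\zeta+1)^{kt}$ such tables. For each table it builds a packing with these sizes, choosing the uncovered vertices of each $Q_i$ to be those with the largest prizes. It returns the best packing found.

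For the table of the modified optimal packing, the total prize collected is at least that of this packing. By Lemma~\ref{lem:FK}, each of the $k$ gains is smaller by at most $2\zeta p^2$. The total loss is at most $\beta p^2/2+3k\zeta p^2=\beta p^2$.
\end{proof}

\begin{lemma}\label{lem:additive}
Given an integer $T\ge2$, one can find in time $f(T)n^{O(1)}$ a packing of $W$ whose value is within $4\vol(W)/T$ of the maximum.
\end{lemma}
\begin{proof}
We first describe the algorithm. The \emph{level} of $v$ is $\lfloor\log_{3T}d(v)\rfloor$. Choose a residue modulo $T$ such that the set $Z$ of vertices of $W$ whose level has this residue satisfies $\vol(Z)\le\vol(W)/T$. The other levels form runs of at most $T-1$ consecutive levels. The vertices of $W$ in one run form a \emph{band}.

Put $\Lambda=(3T)^T$. If $B$ is a band and $\Delta=\max_{v\in B}d(v)$, then $\Delta\le\Lambda d(v)$ for every $v\in B$. Apply Lemma~\ref{lem:partition} to each band with $\eta=1/(T\Lambda)$. This cuts at most $\eta\Delta|B|\le\vol(B)/T$ edges inside $B$. Every resulting part $Q$ satisfies $|Q|^2\le L\Delta|Q|\le L\Lambda\vol(Q)$.

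Apply Lemma~\ref{lem:dense} to each part with $\beta=1/(TL\Lambda)$, and return the union of these packings, leaving $Z$ uncovered. The result is within $\vol(W)/T$ of the best packing in which every set lies inside one part.

It remains to turn an optimal packing into one of this form, losing at most $3\vol(W)/T$. We do so in three steps.

First, as long as some set $P$ contains a vertex $v$ with $d(v)>T|P|$ or $|P|>2d(v)+1$, uncover $v$. In the former case the loss is at most $|P|<d(v)/T$. In the latter case $g(v,P\setminus\{v\})<0$, so there is no loss. This step loses at most $\vol(W)/T$. Afterwards, any $u,v$ in a common set $P$ satisfy $d(u)\le T|P|\le3Td(v)$, so their levels differ by at most one.

Second, uncover all vertices of $Z$. This loses at most $\vol(Z)\le\vol(W)/T$. Now every set lies in a single band.

Third, split every set along the parts of its band. The loss is at most the number of edges cut inside the bands, which is at most $\vol(W)/T$.
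\end{proof}

\begin{theorem}\label{thm:editing}
On every separable class, and in particular on every class that excludes an induced minor, \CE{} has a deterministic $(1+\varepsilon)$-approximation algorithm with running time $f(\varepsilon)n^{O(1)}$. The function $f$ depends on the class, but the exponent of $n$ does not.
\end{theorem}
\begin{proof}
Assume $\varepsilon\le1$, and put $\alpha=\varepsilon/1400$ and $T=\lceil4/\alpha^2\rceil$. Compute $\cD$, the cores, the set $W$ and the prizes. Then apply Lemmas~\ref{lem:additive} and~\ref{lem:reduce}.
\end{proof}

\section{Approximation scheme for Cluster Deletion on graphs of bounded width}
In \CD{} the vertices that join a core must form a clique, so they cannot choose independently. We handle this by dynamic programming, under a stronger assumption on the graph.

A \emph{layout} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. We identify each node with the set $X$ of leaves below it. The \emph{cut graph} of a set $X$ is the bipartite graph formed by the edges between $X$ and $V\setminus X$. A cluster \emph{crosses} $X$ if it meets both $X$ and $V\setminus X$. A layout has \emph{mim-width} at most $w$ if no cut graph of a node has an induced matching with more than $w$ edges.

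\begin{definition}
A layout has \emph{two-sided width} at most $w$ if it has mim-width at most $w$ both for $G$ and for the complement of $G$.
\end{definition}

The bipartite complement of a matching with two edges is again such a matching. Hence a layout of mim-width one has two-sided width one. For interval graphs and permutation graphs, such layouts can be computed in polynomial time \cite{BV}.

If all cut graphs of a layout have biadjacency matrices of rank at most $k$ over $\mathrm{GF}(2)$, then the two-sided width is at most $k+1$. Indeed, the $s\times s$ identity matrix has rank $s$, and its entrywise complement has rank at least $s-1$. On graphs of bounded clique-width, a layout with bounded ranks can be computed in polynomial time \cite{OS}.

Fix an integer $T\ge4$. For $h\in\{1,\dots,n\}$, the thresholds $h2^{jT}$ with $j\in\mathbb{Z}$ divide the positive reals into intervals $[h2^{jT},h2^{(j+1)T})$. The vertices whose degrees lie in one such interval form an \emph{$h$-group}.

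\begin{lemma}\label{lem:groups}
There are $h\in\{1,\dots,n\}$ and a solution $\cC$ of cost at most $(1+12/T)\opt$ such that every nontrivial cluster $C$ lies in one $h$-group and satisfies $d(v)\le T(|C|-1)$ for all $v\in C$.
\end{lemma}
\begin{proof}
Take an optimal solution, and let $a_v$ be the number of internal edges at $v$. Then $\sum_v(d(v)-a_v)=2\,\opt$. Choose $\theta$ uniformly from $[0,T)$ and consider the thresholds $2^{\theta+jT}$. Call a vertex $v$ with $a_v\ge1$ \emph{unlucky} if a threshold lies in $(a_v,d(v)]$. This has probability at most
\[
\frac{\log_2(d(v)/a_v)}{T}\le\frac{2(d(v)-a_v)}{Ta_v}.
\]
Making $v$ a trivial cluster costs at most $a_v$. So making all unlucky vertices trivial has expected cost at most $4\,\opt/T$. Fix a value of $\theta$ for which the cost is at most this, and make the change.

The vertices that remain in an original nontrivial cluster $C$ have their degrees in the same interval as $|C|-1$. Increase $\theta$ until some threshold first belongs to $\{1,\dots,n\}$, and call that threshold $h$. No integer in $\{1,\dots,n\}$ changes its interval in the process. So every cluster lies in one $h$-group.

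Next, as long as a nontrivial cluster $C$ has a vertex $v$ with $d(v)>T(|C|-1)$, make $v$ trivial. This costs less than $d(v)/T$. Let $\cC$ be the final solution. All edges at the vertices moved in this step are wrong in $\cC$, so their degrees sum to at most $2\,\cost(\cC)$. Therefore
\[
\cost(\cC)\le(1+4/T)\opt+(2/T)\cost(\cC).
\]
As $T\ge4$, this gives $\cost(\cC)\le(1+12/T)\opt$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $h$ and $\cC$ be as in Lemma~\ref{lem:groups}, and let $U$ be an $h$-group. Every node $X$ of a layout of mim-width at most $w$ is crossed by at most $36wT^2$ clusters of $\cC$ contained in $U$.
\end{lemma}
\begin{proof}
The degrees in $U$ lie in an interval $[D,2^TD)$. So the nontrivial clusters in $U$ have sizes between $D/T$ and $2^{T+1}D$. Since $T2^{T+1}\le2^{2T}$, these sizes are covered by $2T$ intervals of the form $[s,2s)$. Fix one such interval, and suppose that $t$ clusters with sizes in it cross $X$. We show that $t\le18wT$.

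By the symmetry between $X$ and $V\setminus X$, we may assume that $p\ge t/2$ of these clusters, say $C_1,\dots,C_p$, have at least half of their vertices in $X$. For each $i$, fix $y_i\in C_i\setminus X$ and choose $x_i\in C_i\cap X$ uniformly at random. The sets $C_i\cap X$ are disjoint and have size at least $s/2$, while $d(y_j)<2sT$. So for each $j$, the expected number of indices $i$ with $x_iy_j\in E$ is at most $4T$.

Fix a choice with at most $4Tp$ such pairs $(i,j)$ in total. Join two distinct indices $i,j$ if $x_iy_j\in E$ or $x_jy_i\in E$. The resulting graph has average degree at most $8T$. By Tur\'an's theorem it has an independent set $I$ of size at least $p/(8T+1)$. The edges $x_iy_i$ with $i\in I$ form an induced matching in the cut graph of $X$. Hence $t\le2p\le2w(8T+1)\le18wT$.
\end{proof}

The next lemma groups partial clusters by their neighborhoods, as is usual for mim-width \cite{BTV}. A related algorithm for clique-width, with a bounded total number of clusters, appears in \cite{LLL}.

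\begin{lemma}\label{lem:dp}
Given $q\ge1$ and a layout of two-sided width at most $w$, where $w\ge1$, one can find a solution in time $n^{O(wq)}$ that costs no more than any solution in which each node is crossed by at most $q$ clusters.
\end{lemma}
\begin{proof}
For a node $X$ and a set $P\subseteq X$, let $\Gamma_X(P)$ be the set of vertices outside $X$ that are adjacent to all of $P$. The \emph{signature} of $P$ is $(|P|,\Gamma_X(P))$.

Let $P_0\subseteq P$ be minimal with $\Gamma_X(P_0)=\Gamma_X(P)$. For each $v\in P_0$, some vertex outside $X$ is adjacent to all of $P_0$ except $v$. These pairs form an induced matching in the cut graph of the complement of $G$. So $|P_0|\le w$, and there are $n^{O(w)}$ signatures at $X$.

A \emph{partial solution} at $X$ is a partition of $X$ into cliques, at most $q$ of which are declared \emph{open}. Its \emph{profile} is the multiset of signatures of its open cliques. For each of the $n^{O(wq)}$ profiles we store one partial solution, with the most internal edges among those generated.

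At a leaf we generate both partial solutions. At a node $X$ with children $Y$ and $Z$, we combine every stored solution at $Y$ with every stored solution at $Z$. We try all ways of merging open cliques of $Y$ with open cliques of $Z$ in disjoint pairs, provided each union is a clique. We also try all ways of keeping at most $q$ of the merged or unmerged open cliques open. This takes time $n^{O(wq)}$.

The outcome of a merge depends only on the two signatures. Indeed, let $P\subseteq Y$ and $P'\subseteq Z$ be cliques. Their union is a clique if and only if $P'\subseteq\Gamma_Y(P)$, and also if and only if $P\subseteq\Gamma_Z(P')$. So we may replace first $P$, and then $P'$, by a clique with the same signature without affecting this condition. The merge adds $|P||P'|$ internal edges and gives the signature $(|P|+|P'|,\Gamma_Y(P)\cap\Gamma_Z(P'))$. An unmerged $P$ gets the signature $(|P|,\Gamma_Y(P)\setminus Z)$, and similarly for $P'$.

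Let $\cC$ be a solution with at most $q$ clusters crossing each node. Let $\cC_X$ be its restriction to $X$, with the crossing clusters declared open. Then $\cC_X$ arises from $\cC_Y$ and $\cC_Z$ by one of the operations above. By induction, we store at each node $X$ a partial solution with the profile of $\cC_X$ and at least as many internal edges. At the root this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:deletion}
Given a layout of two-sided width at most $w$ and $0<\varepsilon\le1$, \CD{} can be approximated within $1+\varepsilon$ in time $n^{O(w^2/\varepsilon^2)}$. In particular, it has a PTAS on permutation graphs and on every class of bounded clique-width.
\end{theorem}
\begin{proof}
Put $T=\lceil12/\varepsilon\rceil$ and $q=36wT^2$, and try every $h\in\{1,\dots,n\}$. For each $h$-group $U$, restrict the layout to $U$, which does not increase its width, and apply Lemma~\ref{lem:dp} to $G[U]$. The union over all $h$-groups is a solution for $G$. For the value of $h$ from Lemma~\ref{lem:groups}, Lemma~\ref{lem:cross} shows that this union has at least as many internal edges as $\cC$. Return the best union found.
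\end{proof}

We now show that Theorem~\ref{thm:editing} fails for \CD{}, and that both halves of the width assumption are needed. The construction for part~(ii) is that of Cao and Xu \cite{CX}.

\begin{theorem}\label{thm:apx}
Unless $\mathrm{P}=\mathrm{NP}$, \CD{} has no PTAS on either of the following classes:
\begin{enumerate}
\item[(i)] chordal graphs for which every layout has mim-width at most $6$ in the complement;
\item[(ii)] graphs for which every layout has mim-width at most $4$.
\end{enumerate}
\end{theorem}
\begin{proof}
For some $\varepsilon_0>0$ it is NP-hard to approximate the vertex cover number $\tau$ of a cubic graph $H$ within $1+\varepsilon_0$ \cite{AK}. Let $H$ have $\nu$ vertices and $\mu$ edges. Note that $\mu\le3\tau$, and put $t=\mu^2$.

(i) Take a clique $X=\{x_e:e\in E(H)\}$. For each $u\in V(H)$ add a vertex $p_u$ and a clique $A_u$ of size $t$. Join $A_u$ completely to $p_u$ and to the three vertices $x_e$ with $u\in e$. The graph is chordal, as we can eliminate first all $p_u$, then all $A_u$, and then $X$.

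Suppose that a cut contains an induced matching $a_1b_1,\dots,a_7b_7$ of the complement, with all $a_i$ on one side. No two of the $b_j$ are true twins, and $a_1$ is adjacent to six of them. The closed neighborhood of a vertex outside $X$ meets at most five classes of true twins, so $a_1\in X$. Likewise $b_1\in X$, which is impossible because $a_1b_1$ is a non-edge.

In an optimal solution each $A_u$ lies in one cluster, by Lemma~\ref{lem:twins}. Exactly $t(\nu+2\mu)$ edges leave the sets $A_u$. Every other vertex that shares a cluster with some $A_u$ makes $t$ of these edges internal. Let $S$ be the set of all $u$ for which $p_u$ is not in the cluster of $A_u$. A vertex $x_e$ can share a cluster with $A_u$ only if $u\in e\cap S$. Since $|S|$ plus the number of edges not covered by $S$ is at least $\tau$, at most $\nu+\mu-\tau$ vertices join the sets $A_u$. A minimum vertex cover $S$ attains this bound. As $X$ spans fewer than $t$ edges, we get
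\[
\mu+\tau\le\opt/t<\mu+\tau+1.
\]

(ii) Add $t$ universal vertices to the complement of $H$. Every vertex has at most three non-neighbors, so no cut graph has an induced matching with five edges. In an optimal solution the universal vertices lie in one cluster, which misses a vertex cover of $H$. Conversely, they form a clique with any independent set of $H$. Hence $\tau\le\opt/t<\tau+1$.

In both cases a $(1+\varepsilon)$-approximation gives an estimate of $\tau$ between $\tau$ and $(1+4\varepsilon)\tau+1+\varepsilon$. Instances with bounded $\tau$ can be solved exactly, so a PTAS would contradict \cite{AK}.
\end{proof}

\section{Cluster Deletion on distance-hereditary graphs}
Cographs are the graphs built from single vertices by disjoint unions and joins. They are distance-hereditary, and a graph stays distance-hereditary when a pendant vertex or a true twin is added \cite{BM}. Distance-hereditary graphs have clique-width at most three \cite{GR}, so Theorem~\ref{thm:deletion} applies to them. We show that an exact algorithm is not to be expected.

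Recall that a graph has \emph{linear clique-width} at most $k$ if it can be built with $k$ labels by adding one labeled vertex at a time, joining two label classes, and relabeling a class. Minimizing the cost in \CD{} is equivalent to maximizing the \emph{score} $\sum_{C\in\cC}|C|^2$.

\begin{theorem}\label{thm:dh}
The decision version of \CD{} is NP-complete on distance-hereditary graphs of linear clique-width at most $7$.
\end{theorem}
\begin{proof}
Membership in NP is clear. We reduce from \textsc{3-Dimensional Matching} \cite{Karp}. We are given disjoint sets $X_1,X_2,X_3$ and triples $R_2,\dots,R_{k+1}$, each with one element from each set. The question is whether some of the triples partition $X_1\cup X_2\cup X_3$. We may assume that every element lies in a triple.

For an element $x$, let $s_1<\dots<s_\ell$ be the indices of the triples containing $x$. Put $s_0=0$, and write $s(x)=s_1\ge2$. Create a clique $K_x$ with vertices numbered $1,\dots,s_\ell$. Divide it into \emph{blocks}, the $j$-th block consisting of the vertices $s_{j-1}+1,\dots,s_j$. Join the $j$-th block completely to a new \emph{pendant clique} of size
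\[
p_1=s_1-1,\qquad p_j=s_j+2s_{j-1}\quad(j\ge2).
\]
Finally, join $K_x$ completely to $K_y$ whenever $x$ and $y$ lie in different sets $X_i$. The resulting graph has $O(k^2)$ vertices.

This graph arises from a cograph with one vertex per block by adding pendant vertices and then true twins. So it is distance-hereditary. To bound its linear clique-width, build it set by set, element by element, and block by block, each block followed by its pendant clique. Three labels hold the finished sets $X_i$, the finished cliques $K_x$ of the current set, and the finished blocks of the current clique. Four more hold the current block, the current pendant clique, the finished pendant cliques, and the new vertex.

Consider a solution in which no block and no pendant clique is split. By Lemma~\ref{lem:twins}, every optimal solution has this form. Each pendant clique is then a cluster, either alone or together with its block. Call the block \emph{free} in the first case. The remaining clusters are unions of free blocks, and we call them \emph{central}.

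Let $Z$ be the score when no block is free. If a block of size $b$ with a pendant clique of size $p$ is free, the cluster of the pendant clique contributes $b^2+2bp$ less to the score. For the $j$-th block of $K_x$, substitution gives
\[
b^2+2bp=3(s_j^2-s_{j-1}^2)\quad(j\ge2),\qquad b^2+2bp=3s_1^2-2s_1\quad(j=1).
\]
Give vertex number $i$ of each $K_x$ the weight $3(2i-1)$, and write $\omega(C)$ for the total weight of $C$. The $j$-th block has weight $3(s_j^2-s_{j-1}^2)$. So the score equals
\begin{equation}\label{eq:score}
Z+\sum_{x:\text{ first block of }K_x\text{ is free}}2s(x)\ +\sum_{C\text{ central}}\bigl(|C|^2-\omega(C)\bigr).
\end{equation}

For each $i$, a central cluster $C$ meets at most one clique $K_x$ with $x\in X_i$, say in $c_i\ge0$ vertices. Any $c$ vertices of $K_x$ have weight at least $3c^2$, with equality only for the vertices $1,\dots,c$. Hence
\[
|C|^2=(c_1+c_2+c_3)^2\le3(c_1^2+c_2^2+c_3^2)\le\omega(C).
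\]
Equality holds throughout exactly when $C$ consists of the first $s$ vertices of three cliques $K_x,K_y,K_z$, for a common value $s$. As $C$ is a union of blocks, $s$ is then the index of a triple containing each of $x,y,z$. That is, $R_s=\{x,y,z\}$.

By \eqref{eq:score}, the score is at most $Z+\sum_x2s(x)$. If this value is reached, then every first block is free and every central cluster corresponds to a triple as above. Such a cluster contains the first blocks of its three elements. So every element lies in exactly one of these triples.

Conversely, suppose that some triples partition the elements. For each such triple $R_s$, form a cluster from the first $s$ vertices of the cliques of its three elements. Put every other block with its pendant clique, and leave the remaining pendant cliques alone. By \eqref{eq:score}, this solution has score $Z+\sum_x2s(x)$.
\end{proof}

Graphs of clique-width at most two are cographs, where the problem is polynomial \cite{GHN}. So three is the smallest clique-width at which \CD{} is NP-complete, unless $\mathrm{P}=\mathrm{NP}$.

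\subsection{Polynomial-time algorithm on cographs with pendant vertices}
The reduction above needs large pendant cliques. For single pendant vertices, we show that the greedy algorithm of Gao, Hare and Nastos \cite{GHN} remains optimal if ties are broken suitably.

Let $G$ arise from a cograph $H$ by attaching vertices of degree one. After setting aside components with two vertices, we may take $H$ to be the graph left by deleting all vertices of degree one. Let $M$ be the set of vertices of $H$ that have a pendant neighbor. For $A\subseteq V(H)$, put $\chi(A)=1$ if $A\subseteq M$ and $|A|\in\{1,2\}$, and $\chi(A)=0$ otherwise. Define
\[
\phi(A)=\binom{|A|}{2}+\chi(A),\qquad\kappa(A)=(|A|,\,-|A\cap M|).
\]
We compare the \emph{keys} $\kappa(A)$ lexicographically. Keys add up over disjoint unions.

The maximum number of internal edges in $G$ equals the maximum of $\sum_C\phi(C)$ over partitions of $H$ into cliques. Indeed, given such a partition, we may dissolve each clique with $\chi(C)=1$ and pair its vertices with pendant neighbors. Conversely, restricting a solution for $G$ to $H$ turns each cluster with an internal pendant edge into a single vertex of $\phi$-value one.

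\begin{lemma}\label{lem:exchange}
If $A,A',B,B'$ are pairwise disjoint, $\kappa(A)\ge\kappa(A')$ and $\kappa(B)\ge\kappa(B')$, then
\[
\phi(A\cup B)+\phi(A'\cup B')\ge\phi(A\cup B')+\phi(A'\cup B).
\]
\end{lemma}
\begin{proof}
The binomial terms on the left exceed those on the right by $\gamma=(|A|-|A'|)(|B|-|B'|)\ge0$.

Suppose that $|A|=|A'|$; the case $|B|=|B'|$ is symmetric. If $A\subseteq M$, then $A'\subseteq M$ and the two sides are equal. Otherwise $A\neq\emptyset$ and $\chi(A\cup B')=0$. If $\chi(A'\cup B)=1$, then $A'\cup B\subseteq M$ and $|B|\le1$. So $B'$ is empty, or $|B'|=|B|=1$ and $B'\subseteq M$. In both cases $\chi(A'\cup B')=1$, and the inequality holds.

Now suppose that $|A|>|A'|$ and $|B|>|B'|$, so that $\gamma\ge1$. We only need to consider the case $\chi(A\cup B')=\chi(A'\cup B)=1$, in which all four sets lie in $M$. If $A'\cup B'$ is nonempty, then it has size one and $\chi(A'\cup B')=1$. If it is empty, then either $\gamma\ge2$, or $|A|=|B|=1$ and $\chi(A\cup B)=1$.
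\end{proof}

\begin{theorem}\label{thm:pendant}
\CD{} is polynomial-time solvable on graphs obtained from a cograph by attaching vertices of degree one.
\end{theorem}
\begin{proof}
A clique of $H$ with maximum key can be found bottom-up on a binary cotree. We show that any such clique is a cluster of some partition that maximizes $\sum_C\phi(C)$. The algorithm then removes this clique and repeats on the remaining cograph.

We prove the following by induction on the cotree. Let $X$ be a node and let $K$ be a clique of $H[X]$ with maximum key. Then every clique partition of $H$ can be changed so that $K$ lies in one cluster, without decreasing its value and without changing its restriction to $V(H)\setminus X$. At the root $K$ is a maximum clique, so it is then a cluster.

The statement is trivial at a leaf. At a union node it follows from the child that contains $K$. Let $X$ be the join of $Y$ and $Z$. Then $K_Y=K\cap Y$ and $K_Z=K\cap Z$ have maximum keys in $Y$ and $Z$. Apply the induction hypothesis to $Y$ and then to $Z$. The second application keeps $K_Y$ together.

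If $K_Y$ and $K_Z$ now lie in different clusters, write these as $K_Y\cup B\cup S$ and $A\cup K_Z\cup S'$, where $A\subseteq Y$, $B\subseteq Z$, and $S,S'$ lie outside $X$. All vertices of $X$ have the same neighbors outside $X$, so $S$ and $S'$ are completely joined to $X$. By symmetry, assume that $\kappa(S)\ge\kappa(S')$. Then $\kappa(K_Y\cup S)\ge\kappa(A\cup S')$ and $\kappa(K_Z)\ge\kappa(B)$. By Lemma~\ref{lem:exchange}, replacing the two clusters by the cliques $K\cup S$ and $A\cup B\cup S'$ does not decrease the value. The restriction to $V(H)\setminus X$ is unchanged.
\end{proof}

\section{Concluding remarks}
Both schemes use the fact that, in a near-optimal solution, the size of a nontrivial cluster is comparable to the degrees of its vertices. The two problems differ at clusters with few errors. With insertions allowed, the vertices around such a cluster can decide independently whether to join it. With deletions only, their conflicts can encode \textsc{Vertex Cover}, even in chordal graphs.

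The function $f$ in Theorem~\ref{thm:editing} grows very quickly, and it would be useful to bring it down to a single exponential. For \CD{} we do not know whether time $f(\varepsilon)n^{O(1)}$ is possible on permutation graphs, or whether a PTAS exists on cocomparability graphs or circle graphs. Our guarantees concern the number of modified edges. They do not give a scheme for maximizing the number of internal edges, the objective studied on permutation graphs in \cite{GHPR}.

\end{document}
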